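\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Model Case}

\begin{document}

\title[Minkowski inequality for locally outer-minimizing domains]{THE MINKOWSKI INEQUALITY FOR LOCALLY OUTER-MINIMIZING DOMAINS IN HIGH DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Minkowski inequality in all sufficiently high dimensions for domains that are outer-minimizing only against competitors of small relative volume. We also prove it for domains whose area exceeds that of their minimizing hull by a definite proportion, provided they are outer-minimizing in a neighborhood of relative width $O(n^{-2}\log^2n)$. Both results come from a lower bound for total mean curvature that increases with the area and volume hidden by the hull. Penrose-type inequalities are obtained as applications.
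\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\Omega\subset\R^{n+1}$ be a smooth bounded open set, not necessarily connected, with boundary $\Sigma$ and mean curvature $H$ (the sum of the principal curvatures). Write $\omega_n=|\mathbb S^n|$, and define the area radius $r$ by $|\Sigma|=\omega_nr^n$. An old question, which arises in the study of the Penrose inequality, is whether the Minkowski inequality
\begin{equation}\label{mink}
\int_\Sigma H\,d\sigma\ \ge\ n\,\omega_nr^{n-1}
\end{equation}
holds whenever $H\ge0$.

Guan and Li \cite{GL} proved \eqref{mink} for star-shaped domains. For outer-minimizing domains it is due to Huisken (see \cite{GL}) and to Freire and Schwartz \cite{FS}, by weak inverse mean curvature flow \cite{HI}. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} obtained a version for all domains, in which $|\Sigma|$ is replaced by the area of the minimizing hull $\Omega^*$. Brendle's Michael--Simon inequality \cite{Br} keeps the area of $\Sigma$, but has the constant of a flat disc. The case $n=2$ was recently settled by Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW}. The last two proofs bound the circumradius by the total mean curvature. There is no such bound for $n\ge3$, and \cite{FM} records the higher-dimensional problem as open.

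The difficulty lies in the part of $\Sigma$ that the hull conceals. We show that in high dimensions this part forces a \emph{strict} inequality, unless area can already be removed by a small perturbation. Below, $P$ denotes perimeter and $B_r$ is a ball of radius $r$.

\begin{defn}
The \emph{hidden area} and \emph{hidden volume} of $\Omega$ are
$$a=1-\frac{P(\Omega^*)}{P(\Omega)},\qquad b=\frac{|\Omega^*\setminus\Omega|}{|B_r|}.$$
For $\delta\in(0,\infty]$ and $\theta\in(0,\infty]$, the \emph{local area loss} $\ell(\delta,\theta)\ge0$ is the supremum of $1-P(F)/P(\Omega)$ over all bounded sets $F$ of finite perimeter with
$$\Omega\subset F\subset\{\dist(\cdot,\Omega)<\delta r\},\qquad |F\setminus\Omega|\le\theta|B_r|.$$
\end{defn}

Thus $\Omega$ is outer-minimizing exactly when $a=0$. If $\ell(\delta,\theta)=0$ for some $\delta,\theta$, then $H\ge0$. Conversely, if $H>0$, then $\ell(\delta,\infty)=0$ for small $\delta$, since the gradient of the distance to $\Omega$ has positive divergence near $\Sigma$.

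There are absolute constants $n_0$, $C$ and $c>0$ for which the following two theorems hold.

\begin{thm}\label{vol}
Let $n\ge n_0$. Suppose that $P(\Omega)\le P(F)$ for every bounded $F\supset\Omega$ with
$$|F\setminus\Omega|\le C\,\frac{\log n}{\sqrt n}\,|B_r|.$$
Then we have:
\begin{itemize}
\item[(a)] Minkowski inequality: \eqref{mink} holds.
\item[(b)] Gap: if $\Omega$ is not outer-minimizing, then
\begin{equation}\label{gap}
\int_\Sigma H\,d\sigma\ge(n+\log n)\,\omega_nr^{n-1}.
\end{equation}
\item[(c)] Rigidity: if $H>0$, equality holds in \eqref{mink} if and only if $\Omega$ is a round ball.
\end{itemize}
\end{thm}

The second theorem localizes in distance rather than in volume. It allows $|\Sigma|/P(\Omega^*)$ to be arbitrarily large.

\begin{thm}\label{dis}
Let $n\ge n_0$, and let $\Omega$ be mean-convex with hidden area $a\ge Cn^{-1}\log^2n$.
\begin{itemize}
\item[(a)] If $\Omega$ is outer-minimizing in its neighborhood of width
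$$C\,\frac{\log^2n}{a\,n^2}\,r,$$
then \eqref{gap} holds.
\item[(b)] If \eqref{mink} fails, then some $F\supset\Omega$ lying within distance $Cr/n$ of $\Omega$ satisfies
$$P(\Omega)-P(F)\ge\frac{c}{\log^2n}\,\bigl(P(\Omega)-P(\Omega^*)\bigr).$$
\end{itemize}
\end{thm}

Both follow from Theorem \ref{main} below. No bound on the second fundamental form, diameter or topology of $\Sigma$ is assumed. For the domains with $a>0$ in Theorems \ref{vol} and \ref{dis}(a), the estimates of \cite{AFM} and \cite{Br} are both weaker than \eqref{mink}.

\begin{remark}
These results do not settle \eqref{mink} for all mean-convex domains in any dimension. They leave open domains that lose area at very small scales, for instance by the pinching of thin necks, and domains with small positive hidden area not covered by Theorem \ref{vol}. The constant $n_0$ is very large, and we have not computed it.
\end{remark}

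The proof moves $\Sigma$ outward for a short time under an increasing pressure, and tests the resulting hypersurfaces with an optimal transport map. The elliptic regularization is modeled on \cite{HI}, and replacing an obstacle by a forcing term is a standard device (see \cite{MN}). Testing a positive tensor with a Brenier map follows Serre \cite{Se}; see also Brendle and Eichmair \cite{BE}. The new step is a bound for the speed of the flow in terms of the angle between the normal and the transport map, part (V) of Section 4.

\section{Preliminaries}

We take $\Omega^*$ to be the strictly outward minimizing hull of \cite{HI,AFM}. We use only that it is a bounded set containing $\Omega$ and has least perimeter among such sets. The known results we need are the following.

\begin{thm}[\cite{AFM}, Theorem 1.1; \cite{FS}, Theorem 2(b)]\label{known}
For every smooth bounded open $\Omega\subset\R^{n+1}$, $n\ge2$,
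$$\int_\Sigma|H|\,d\sigma\ge n\,\omega_n^{1/n}P(\Omega^*)^{(n-1)/n}.$$
If $\Omega$ is outer-minimizing and $H>0$, equality holds only for round balls.
\end{thm}

\begin{thm}[Brenier \cite{Bre}, McCann \cite{Mc}]\label{ot}
Let $m\ge0$ be bounded, measurable and compactly supported in $\R^{n+1}$, with $\int m>0$. There is a convex function $\varphi$ on $\R^{n+1}$ with $|\nabla\varphi|\le1$ and
$$\det D^2\varphi=\frac{|B_1|}{\int m}\,m\qquad\text{a.e. on }\{m>0\}.$$
\end{thm}

Here $D^2\varphi$ is the Alexandrov Hessian. Put $X=\nabla\varphi$, and let $X_\eta$ be its mollifications. Then $|X_\eta|\le1$, $DX_\eta\ge0$, and $DX_\eta\to D^2\varphi$ almost everywhere. By Fatou's lemma,
\begin{equation}\label{parts}
\int T:D^2\varphi\le-\int X\cdot\dv T,\qquad\int_U\tr D^2\varphi\le P(U)
\end{equation}
for every compactly supported Lipschitz field $T$ of nonnegative symmetric matrices and every bounded set $U$ of finite perimeter.

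For a smooth function $v$ and $\varepsilon>0$, set
$$W=\sqrt{\varepsilon^2+|\nabla v|^2},\quad w=\frac1W,\quad Y=\frac{\nabla v}W,\quad h=\dv Y,\quad\Pi=I-Y\otimes Y.$$
These are regularized versions of the reciprocal speed, speed, normal, mean curvature and tangential projection of the level sets of $v$. Note that
\begin{equation}\label{eps}
Y\cdot\nabla v=W-\varepsilon^2w,\qquad 0\le\varepsilon^2w\le\varepsilon,\qquad W\Pi\nabla v=\varepsilon^2Y.
\end{equation}

\begin{lemma}\label{ident}
We have $\dv(W\Pi)=-h\nabla v$ and
\begin{equation}\label{boch}
Y\cdot\nabla h+\dv(W\Pi\nabla w)\le0.
\end{equation}
If $v=0$ on $\Sigma$ and $v\ge0$ outside $\Omega$, and $\nu$ is the outward normal, then on $\Sigma$
\begin{equation}\label{bdry}
W\Pi\nabla w\cdot\nu=|Y|^2H-|Y|h.
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from $\nabla W=D^2v\,Y$. The same relation gives $(Y\cdot\nabla)Y=-W\Pi\nabla w$. Now
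$$\dv\bigl((Y\cdot\nabla)Y\bigr)=Y\cdot\nabla h+\tr\bigl((DY)^2\bigr).$$
The matrix $DY=w\,\Pi D^2v$ has real eigenvalues because $\Pi>0$, so \eqref{boch} follows. On $\Sigma$ we have $Y=|Y|\nu$, hence $h=|Y|H+\nu\cdot D_\nu Y$. This gives \eqref{bdry}.
\end{proof}

\section{Model Case and Main Theorem}

\begin{ex}
The following computation is only motivation. Suppose that $r=1$ and that areas are divided by $\omega_n$. Optimal transport provides a field $X$ with $|X|\le1$ whose tangential divergence has average at least $n-O(\log n)$. If $H\ge\lambda$ everywhere, then
$$\int H=\int\dv_\Sigma X+\int H(1-X\cdot\nu)\ \ge\ n-O(\log n)+\lambda\int(1-X\cdot\nu).$$
When $X$ also has nonnegative divergence in $\Omega^*$, the last integral is at least the hidden area $a$. So a lower bound $\lambda\gg a^{-1}\log n$ would give \eqref{mink}.

To produce such a bound, move $\Sigma$ outward with speed $w=(\lambda-H)_+$. Where $H$ is large the hypersurface stays fixed. Elsewhere $H=\lambda-w$, so we need $w$ to be small on average. Multiplying the tangential divergence of $X$ by $w$ and integrating by parts gives, roughly,
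$$n\int w\lesssim\int|\nabla w|\,|X^\top|,\qquad|X^\top|^2\le2(1-X\cdot\nu).$$
The Dirichlet energy of $w$ is paid for by the decrease of $\int H$ along the flow. The factor $n$ on the left makes the hypersurface relax in a time of order $n^{-2}$, during which it moves a distance of order $\lambda n^{-2}$. This is why only local information on $\Omega$ is needed.
\end{ex}

We now state the main theorem. It does not require mean-convexity, and $H_+=\max(H,0)$.

\begin{thm}\label{main}
There are absolute constants $n_0$ and $C_0\ge1$ with the following property. Let $n\ge n_0$ and $\log n\le\Lambda\le n/\log n$, and put
$$\delta=C_0\frac{\Lambda\log n}{n^2},\qquad\theta=C_0\frac{\Lambda\log n}{n}.$$
Let $\Omega\subset\R^{n+1}$ be a smooth bounded open set whose local area loss $\ell=\ell(\delta,\theta)$ is at most $\Lambda^2/n^2$. Then
\begin{equation}\label{mainineq}
\frac1{\omega_nr^{n-1}}\int_\Sigma H_+\,d\sigma\ \ge\ n-2\log n+\frac\Lambda{32}\bigl(a+(b-\theta)_+\bigr)-C_0\frac{n^2}\Lambda\,\ell.
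\end{equation}
\end{thm}

\begin{remark}
Some condition involving $\ell$ is necessary. For a thin spherical shell, $a$ is close to $1/2$ and the left side of \eqref{mainineq} is close to $2^{1/n}n/2$.
\end{remark}

\section{Proof of Theorem \ref{main}}

Rescale so that $r=1$, and divide all volumes, areas and integrals by $\omega_n$. Thus $P(\Omega)=1$ and $|B_1|=1/(n+1)$.

Two absolute constants, $C_1\ge1$ large and $c_0>0$ small, will be fixed in that order. The letter $C$ denotes absolute constants that do not depend on them. The dimension is taken large in terms of $C_1$ and $c_0$. Put
$$\gamma=c_0n^2,\qquad S=\frac{20\log n}\gamma,\qquad v_0=20\Lambda S,\qquad k=C_1\Lambda,$$
and take $C_0\ge800/c_0$. Then $\Lambda S\le\delta$ and $(n+1)v_0\le\theta$. Since $\Lambda\le n/\log n$, the quantities
\begin{equation}\label{small}
\Lambda v_0,\qquad k\Lambda/\gamma,\qquad n\Lambda/\gamma,\qquad S
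\end{equation}
all tend to zero as $n\to\infty$. We also have $\ell\le\Lambda^2S$ and $S\le20\Lambda/\gamma$.

\smallskip\noindent\emph{The wall.} Let $d=\dist(\cdot,\Omega)$ and $\delta_1=\Lambda S$. The function
$$\frac8{\delta_1}\exp\Bigl(-\frac\gamma\Lambda\Bigl(\frac{\delta_1}2-d\Bigr)_+\Bigr)$$
is at most $n^{-8}$ on $\overline\Omega$. Mollifying it, we get a smooth bounded $\Phi>0$ with
$$|\nabla\Phi|\le\frac\gamma\Lambda\Phi,\qquad\Phi\le1\text{ on }\Sigma,\qquad\Phi\ge\frac4{\delta_1}\text{ where }d\ge\frac{\delta_1}2.$$
Suppose $F\supset\Omega$ is bounded and $|F\setminus\Omega|\le v_0$. For $\tau\in(\delta_1/2,\delta_1)$, the set $F\cap\{d<\tau\}$ is admissible in the definition of $\ell$. Averaging over $\tau$ with the coarea formula gives
\begin{equation}\label{hyp}
P(F)\ge1-\ell-\frac12\int_{F\setminus\Omega}\Phi.
\end{equation}
This is the only form in which the hypothesis is used.

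\smallskip\noindent\emph{The pressure.} Let $L(s)=(1+e^{\gamma(s-S/2)})^{-1}$, so that $-L'=\gamma L(1-L)$. Choose a smooth nondecreasing $\chi:[0,1]\to[0,1]$ with $\chi'\le C$ which is $0$ on $[0,2n^{-10}]$, is $1$ on $[1-2n^{-10},1]$, and is the identity on $[4n^{-10},1-4n^{-10}]$. Define
$$\Psi=\chi\circ L,\qquad\psi=-\Psi',\qquad\psi_0=\gamma\Psi(1-\Psi),\qquad\lambda(s)=\Lambda(1-\Psi(s))+s.$$
The functions $\psi$ and $\psi_0$ have compact support in $(0,S)$, and
$$|\psi-\psi_0|\le n^{-7},\qquad\int\psi\,ds=1,\qquad\int\psi_0\,ds\le2.$$
Moreover $\lambda(0)=0$, $\lambda'\ge1$, and $0\le\lambda\le\Lambda+1$ on $[0,2S]$.

\smallskip\noindent\emph{The flow.} By Lemma A1 in the Appendix, there is $R$ such that for all small $\varepsilon$ the problem
\begin{equation}\label{pde}
h=\lambda(v)+W-w-\Phi\ \text{ in }D=B_R\setminus\overline\Omega,\qquad v|_\Sigma=0,\quad v|_{\partial B_R}=1
\end{equation}
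has a smooth solution $v\ge0$. Put
$$F_s=\overline\Omega\cup\{v<s\},\qquad V(s)=|F_s\setminus\Omega|.$$
Unmarked integrals are over $D$, and $\Psi,\psi,\psi_0,\lambda$ are evaluated at $v$. The symbol $o(1)$ refers to $\varepsilon\to0$ with everything else fixed. We never pass to a limit flow: a single small $\varepsilon$ will suffice.

Finally, set
$$\zeta=e^{-v}\Psi,\qquad\rho=e^{-v}\psi,\qquad Z=\int\psi_0,\qquad N=1+Z+\frac{\gamma\ell}\Lambda.$$
As functions of $v$, they satisfy $\zeta'=-\zeta-\rho$. All errors will be bounded by multiples of $N$, and $N$ is estimated last. The proof has six parts.

\subsection*{(I) The flow sweeps out little volume}

We claim that $V(2S)\le v_0$ for small $\varepsilon$.

For a regular value $s$, put $p(s)=\int_{\{v=s\}}|Y|\,d\sigma$. Integrating \eqref{pde} gives
\begin{equation}\label{flux}
p(s)+\int_{\{v<s\}}(w+\Phi)\le1+\int_{\{v<s\}}(\lambda+W).
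\end{equation}
The level sets of $v$ below $2S$ have measure zero. Indeed, at almost every point of a level set $\nabla v=0$ and $D^2v=0$, which is incompatible with \eqref{pde} for small $\varepsilon$. So $V$ is continuous on $[0,2S]$.

Let $s_*$ be the largest $s\le2S$ with $V(s)\le v_0$. By \eqref{eps} and the coarea formula,
$$\int_{\{s_1<v<s_2\}}W\le\int_{s_1}^{s_2}p\,ds+\varepsilon v_0\qquad(s_1<s_2\le s_*).$$
Since $(\Lambda+1)v_0\le1/2$, Gronwall's lemma and \eqref{flux} give
\begin{equation}\label{apriori}
p\le2\text{ a.e. on }(0,s_*),\qquad\int_{\{v<s_*\}}w\le2,\qquad\int_{\{s_1<v<s_2\}}W\le2(s_2-s_1)+\varepsilon v_0.
\end{equation}
Also, by \eqref{eps},
\begin{equation}\label{pP}
0\le\int_0^{s_*}\bigl(P(F_s)-p(s)\bigr)\,ds\le\varepsilon v_0.
\end{equation}

Suppose $s_*<2S$, so that $V(s_*)=v_0$. Since $Ww=1$, the Cauchy--Schwarz inequality and \eqref{apriori} give
$$\bigl(V(s_2)-V(s_1)\bigr)^2\le4(s_2-s_1)+2\varepsilon v_0.$$
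In particular $s_*>\sqrt\varepsilon$. By \eqref{pP} there is a regular $s\in(s_*-\sqrt\varepsilon,s_*)$ with $p(s)\ge P(F_s)-o(1)$, and $V(s)=v_0-o(1)$. Now \eqref{hyp} and \eqref{flux} yield
$$\int_{\{v<s\}}w\le\ell+(\Lambda+1)v_0+4S+o(1)\le45\Lambda^2S+o(1).$$
Applying Cauchy--Schwarz once more,
$$400\Lambda^2S^2=v_0^2\le4S\cdot45\Lambda^2S+o(1),$$
a contradiction. Hence $s_*=2S$.

In particular \eqref{hyp} applies to $F_s$ for every $s\le2S$. By \eqref{apriori} and \eqref{pP}, there is a regular value $\bar s\in(S,2S)$ with $P(F_{\bar s})\le3$.

\subsection*{(II) An energy estimate}

By the coarea formula and \eqref{hyp},
\begin{equation}\label{area}
\int\psi|\nabla v|=\int\psi(s)P(F_s)\,ds\ge1-\ell-\frac12\int\Psi\Phi.
\end{equation}
Integration by parts gives
$$\int\Psi h=-\int_\Sigma|Y|\,d\sigma+\int\psi\,Y\cdot\nabla v\ge-\ell-\frac12\int\Psi\Phi-o(1).$$
Substituting \eqref{pde}, we find
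$$\int\Psi\Bigl(w+\frac\Phi2\Bigr)\le\ell+\int\Psi(\lambda+W)+o(1).$$
By the definition of $\psi_0$, we have $\int\Psi\lambda\le\Lambda Z/\gamma+S$. By \eqref{apriori}, $\int\Psi W\le2S+o(1)$. Therefore
\begin{equation}\label{energy}
\int\Psi\,(\lambda+W+w+\Phi)\le C\,\frac\Lambda\gamma\,N.
\end{equation}

\subsection*{(III) The transport map}

Let $U=F_{\bar s}\cup\Omega^*$. Then $P(U)\le4$, and $|U|\le1$ by the isoperimetric inequality. Apply Theorem \ref{ot} to
$$m=\rho W\mathbf 1_D+\mathbf 1_U.$$
By \eqref{apriori}, $\int_{\R^{n+1}}m\le4$. With $X=\nabla\varphi$ and $\kappa=\tr D^2\varphi$, we obtain
$$\det D^2\varphi\ge\frac m{4(n+1)}\text{ a.e. in }U,\qquad\int_U\kappa\le4.$$
The matrix $\Pi$ dominates the orthogonal projection onto some hyperplane. Hence $\Pi:D^2\varphi$ is at least the sum of the $n$ smallest eigenvalues of $D^2\varphi$. The arithmetic-geometric mean inequality gives
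\begin{equation}\label{amgm}
\Pi:D^2\varphi\ge n\Bigl(\frac m{4(n+1)\kappa}\Bigr)^{1/n}\text{ a.e. in }U\cap D,\qquad\kappa\ge\frac n2\text{ a.e. in }U.
\end{equation}
We draw three conclusions.

First, Chebyshev's inequality for $\kappa$ shows that
\begin{equation}\label{half}
\Pi:D^2\varphi\ge n/2\quad\text{in }U\cap D,\text{ outside a set of measure at most }16(n+1)2^{-n}.
\end{equation}

Second, H\"older's inequality gives
$$\int\rho W\,\Pi:D^2\varphi\ge n\,\bigl(16(n+1)\bigr)^{-1/n}\Bigl(\int\rho W\Bigr)^{1+1/n}.$$
By \eqref{area} and \eqref{energy}, $\int\rho W\ge1-C\Lambda N/\gamma$. Using \eqref{small}, we get
\begin{equation}\label{divlow}
\int\rho W\,\Pi:D^2\varphi\ge n-\log n-CN.
\end{equation}

Third, put
$$t=X\cdot Y\in[-1,1],\qquad J=\int\rho\lambda W(1-t)\ge0.$$
We claim that
\begin{equation}\label{tilt}
J\ge\frac\Lambda{16}\bigl(a+(b-\theta)_+\bigr)-N.
\end{equation}
For a regular value $s<S$, the divergence theorem gives
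$$\int_{\partial F_s}X_\eta\cdot\nu\,d\sigma=\int_{F_s}\dv X_\eta\le P(F_s\cup\Omega^*)-\int_{\Omega^*\setminus F_s}\dv X_\eta.$$
By submodularity of the perimeter, and \eqref{hyp} applied to $F_s\cap\Omega^*$,
$$P(F_s)-P(F_s\cup\Omega^*)\ge P(F_s\cap\Omega^*)-P(\Omega^*)\ge a-\ell-\frac12\int_{\{v<s\}}\Phi.$$
Moreover, by \eqref{amgm} and Fatou's lemma,
$$\liminf_{\eta\to0}\int_{\Omega^*\setminus F_s}\dv X_\eta\ge\frac n2\Bigl(\frac b{n+1}-v_0\Bigr)_+\ge\frac14(b-\theta)_+.$$
Combine these three inequalities, multiply by $\psi(s)(1-\Psi(s))$, whose integral is $1/2$, and integrate in $s$. Letting $\eta\to0$, we find
$$\int\psi(1-\Psi)\bigl(|\nabla v|-X\cdot\nabla v\bigr)\ge\frac12\Bigl(a-\ell+\frac14(b-\theta)_+\Bigr)-\frac12\int\Psi\Phi.$$
Now $W(1-t)\ge|\nabla v|-X\cdot\nabla v\ge0$ and $\rho\lambda\ge\frac12\Lambda\psi(1-\Psi)$. So \eqref{tilt} follows from \eqref{energy} and \eqref{small}.

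\subsection*{(IV) The decrease of total mean curvature}

Define functions of $w>0$ by
$$q=\min\{(w-1)_+,k\},\qquad f=1-\frac qk,\qquad\beta(w)=-\int_1^wf(y)(1+y^{-2})\,dy.$$
Thus $\beta'=f\cdot(W-w)'$, where $W=1/w$, and $\beta=W-w$ for $w\le1$. We have
\begin{equation}\label{beta}
qW\le1,\qquad-k\le\beta\le W,\qquad W-w\le\beta\le f\,(W-w).
\end{equation}
For the last inequality, note that $f(W-w)-\beta$ has derivative $f'\cdot(W-w)\ge0$ when $w\ge1$. Put
$$I=\frac1k\int\zeta\,q'\,W\,\Pi(\nabla w,\nabla w)\ge0.$$
We claim that, for an absolute constant $C_2$,
\begin{equation}\label{mono}
\int_\Sigma H_+\,d\sigma\ge n-\log n+I+J-C_2N.
\end{equation}

Multiply \eqref{boch} by $\zeta f$ and integrate. By \eqref{eps} and \eqref{bdry}, the second term gives
$$\int\zeta f\dv(W\Pi\nabla w)=-\int_\Sigma f\bigl(|Y|^2H-|Y|h\bigr)\,d\sigma+I-\varepsilon^2\int\zeta'f\,Y\cdot\nabla w.$$
The last term is $o(1)$. To see this, write $f\nabla w=\nabla G(w)$ with $|G|\le k+1$, integrate by parts, and note that $\int_{\{v<S\}}(W+|h|)$ is bounded by \eqref{apriori}.

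For the first term, put $E=\lambda+\beta$. By \eqref{pde},
$$f\nabla h=\nabla E-\frac qk\lambda'\nabla v-f\nabla\Phi.$$
Using $\zeta'=-\zeta-\rho$, \eqref{eps}, and $W-h=w+\Phi-\lambda$, we obtain
$$\int\zeta\,Y\cdot\nabla E=-\int_\Sigma\beta|Y|\,d\sigma+\int\rho EW+\int\zeta E(w+\Phi-\lambda)+o(1).$$
On $\Sigma$ we have $h=W-w-\Phi$. So by \eqref{beta} the two boundary integrands add up to
$$|Y|\bigl(f(W-w)-\beta-f\Phi\bigr)-f|Y|^2H\ge-1-H_+.$$
Altogether,
$$I+\int\rho EW\le\int_\Sigma H_+\,d\sigma+1+\int\zeta\Bigl(\frac qk\lambda'W+|\nabla\Phi|+E(\lambda-w-\Phi)\Bigr)+o(1).$$
The three terms in the last integral are estimated as follows.
\begin{itemize}
\item Since $qW\le1$ and $\lambda'=\Lambda\psi+1$, the first contributes at most $2N$.
\item By \eqref{energy}, the second contributes at most $(\gamma/\Lambda)\int\Psi\Phi\le CN$.
\item By \eqref{beta}, $E(\lambda-w-\Phi)\le(k+\Lambda+1)(\lambda+W+w+\Phi)$. So the third contributes at most $N$, by \eqref{energy} and \eqref{small}.
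\end{itemize}
Thus
\begin{equation}\label{drop}
I+\int\rho EW\le\int_\Sigma H_+\,d\sigma+CN.
\end{equation}

It remains to bound $\int\rho EW$ from below. The tensor $\rho W\Pi$ has compact support in $D$, and by Lemma \ref{ident} its divergence is $-\rho h\nabla v+\varepsilon^2\rho'Y$. So \eqref{parts} and \eqref{divlow} give
$$\int\rho W\,h\,t\ge n-\log n-CN.$$
By \eqref{beta} and \eqref{pde},
$$E\ge\lambda+W-w=(h+\Phi)\,t+(\lambda+W-w)(1-t)\ge ht-\Phi+\lambda(1-t)-2w.$$
Since $\int\rho Ww=\int\rho\le Z+1$, it follows that
$$\int\rho EW\ge n-\log n+J-CN-\int\rho\,\Phi W.$$
To control the last term, integrate $\dv(\zeta\Phi Y)$ and use $h\le\lambda+W$:
$$\int(\rho+\zeta)\Phi W\le1+\int\zeta\bigl(|\nabla\Phi|+\Phi(\lambda+W)\bigr)+o(1).$$
The terms $\int\zeta\Phi W$ cancel, and \eqref{energy} gives $\int\rho\,\Phi W\le CN$. Together with \eqref{drop}, this proves \eqref{mono}.

\subsection*{(V) The speed of the flow}

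We claim that, for a suitable $C_1$ and any $c_0\le1/C_1$,
\begin{equation}\label{speed}
N\le C+\frac{2\gamma\ell}\Lambda+12\sqrt{C_1c_0}\,(I+J).
\end{equation}
Apply \eqref{parts} to the tensor $T=\psi_0\,q\,W\Pi$, whose divergence is
$$\dv T=-\psi_0qh\nabla v+\psi_0q'W\Pi\nabla w+\varepsilon^2\psi_0'q\,Y.$$
Using \eqref{half} on the left, we get
\begin{equation}\label{pin}
\frac n2\Bigl(\int\psi_0qW-1\Bigr)\le\int\psi_0qW|h|+\int\psi_0q'W\,|\Pi(\nabla w,X)|+o(1).
\end{equation}
Since $qW\le1$ and $\psi_0\le\gamma\Psi$, the first integral on the right is at most $C\Lambda N$ by \eqref{energy}.

For the second, we use $\Pi(X,X)=|X|^2-t^2\le2(1-t)$ and
$$\frac{\psi_0^2}\Psi=\gamma\psi_0(1-\Psi)\le\frac\gamma\Lambda\,(\psi+n^{-7})\,\lambda\qquad\text{where }\Psi>0.$$
Also $e^v\le2$ on the support of $\Psi$, and $0\le q'\le1$. By Cauchy--Schwarz, the second integral is at most
$$(2kI)^{1/2}\Bigl(\frac{4\gamma}\Lambda(J+1)\Bigr)^{1/2}\le n\sqrt{2C_1c_0}\,(I+J+1).$$
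Dividing \eqref{pin} by $n/2$ gives
$$\int\psi_0qW\le C+C\,\frac\Lambda n\,N+3\sqrt{C_1c_0}\,(I+J).$$

Next we recover $Z$. We have $qW\ge1/2$ where $2\le w\le k$, so
$$1\le2qW+2W+\frac wk\qquad\text{everywhere}.$$
By \eqref{apriori} and the coarea formula, $\int\psi_0W\le5$. By \eqref{energy}, $k^{-1}\int\psi_0w\le CN/C_1$. Fix $C_1$ so that this is at most $N/4$. Since $\Lambda/n\le1/\log n$, for large $n$ we conclude that
$$Z\le C+\frac N2+6\sqrt{C_1c_0}\,(I+J).$$
As $N=1+Z+\gamma\ell/\Lambda$ is finite, \eqref{speed} follows.

\subsection*{(VI) Conclusion}

Use \eqref{tilt} to bound one half of $J$ in \eqref{mono}:
$$\int_\Sigma H_+\,d\sigma\ge n-\log n+\frac\Lambda{32}\bigl(a+(b-\theta)_+\bigr)+I+\frac J2-(C_2+1)N.$$
Fix $c_0$ so small that $12(C_2+1)\sqrt{C_1c_0}\le1/2$. By \eqref{speed}, the last three terms add up to at least $-C-C\gamma\ell/\Lambda$. This gives \eqref{mainineq} once $n_0$ and $C_0$ are large enough. \qed

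\section{Applications of the Main Theorem}

\begin{proof}[{\bf Proof of Theorem \ref{vol}}]
Take $\Lambda=10\sqrt n$, so that $\theta=10C_0\log n/\sqrt n$, and let $C\ge20C_0$. The hypothesis gives $\ell(\infty,2\theta)=0$, and in particular $H\ge0$.

If $b\le2\theta$, then $\Omega^*$ is itself an admissible competitor. Hence $\Omega$ is outer-minimizing, and Theorem \ref{known} gives \eqref{mink} together with the case of equality. If $b>2\theta$, then
$$\frac\Lambda{32}(b-\theta)\ge\frac{100}{32}\log n>3\log n,$$
and Theorem \ref{main} gives \eqref{gap}. Parts (a), (b) and (c) follow.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{dis}}]
Let $C\ge100C_0$. For (a), take $\Lambda=100a^{-1}\log n$. The lower bound on $a$ places $\Lambda$ in $[\log n,n/\log n]$. By hypothesis $\ell=0$, and $\Lambda a/32>3\log n$. So Theorem \ref{main} gives \eqref{gap}.

For (b), take $\Lambda=n/\log n$, so that $\delta=C_0/n$ and $\Lambda a\ge100\log n$. Either $\ell>\Lambda^2/n^2$, or Theorem \ref{main} applies and the failure of \eqref{mink} gives
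$$C_0\frac{n^2}\Lambda\,\ell\ge\frac{\Lambda a}{32}-2\log n\ge\frac{\Lambda a}{100}.$$
In both cases $\ell\ge a/(100C_0\log^2n)$. A competitor that nearly attains $\ell$ has the required property.
\end{proof}

We close with consequences for the ADM mass $m$, using two known estimates.
\begin{itemize}
\item Let $g=u^{4/(n-1)}g_{\rm eucl}$ be an asymptotically flat metric on $\R^{n+1}\setminus\Omega$ with $u\to1$ at infinity and nonnegative scalar curvature. Suppose that $\Sigma$ is $g$-minimal and has Euclidean mean curvature $H>0$. Freire and Schwartz \cite[Theorem 5(III)]{FS} showed that
$$m\ge\frac{\min_\Sigma u}{n\omega_n}\int_\Sigma H\,d\sigma.$$
\item For an asymptotically flat graph of nonnegative scalar curvature over $\R^{n+1}\setminus\Omega$, whose boundary $\Sigma$ is a horizon lying in a level set, Lam's mass formula \cite{Lam} gives
$$m\ge\frac1{2n\omega_n}\int_\Sigma H\,d\sigma.$$
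\end{itemize}
Inserting \eqref{mink} in these estimates yields the following.

\begin{cor}
Let $\Omega$ satisfy the hypotheses of Theorem \ref{vol} or of Theorem \ref{dis}(a), and let $|\Sigma|$ denote Euclidean area.
\begin{itemize}
\item[(a)] Every conformally flat metric as above satisfies
$$m\ge\Bigl(\min_\Sigma u\Bigr)\Bigl(\frac{|\Sigma|}{\omega_n}\Bigr)^{\frac{n-1}n}.$$
\item[(b)] Every graph as above satisfies the Penrose inequality
$$m\ge\frac12\Bigl(\frac{|\Sigma|}{\omega_n}\Bigr)^{\frac{n-1}n}.$$
\end{itemize}
\end{cor}

\vspace{.3cm}

{\it Appendix.} Here we solve the regularized equation.

\medskip\noindent{\bf Lemma A1.} {\it There is $R$ such that \eqref{pde} has a solution $v\in C^\infty(\overline D)$ with $v\ge0$ for every sufficiently small $\varepsilon>0$.}

\begin{proof}
Assume $0\in\Omega$. Put $\mu=1/(4\Lambda+8)$, take $\varepsilon\le\mu$, and choose $R$ with $\overline\Omega\subset B_{R-1/\mu}$. For $\tau\in[0,1]$, consider
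$$h=\tau\bigl(\lambda(v)-w-\Phi\bigr)+W-(1-\tau)\varepsilon,\qquad v|_\Sigma=0,\quad v|_{\partial B_R}=\tau.$$
At $\tau=0$ the solution is $v=0$, and at $\tau=1$ this is \eqref{pde}. The right side is nondecreasing in $v$. Hence the comparison principle holds and the linearized Dirichlet problem is invertible. It suffices to bound $v$ in $C^1(\overline D)$ uniformly in $\tau\in(0,1]$, with $\varepsilon$ fixed. The $C^{1,\alpha}$ and Schauder estimates and the method of continuity then finish the proof; see \cite[Chapters 6, 13 and 17]{GT}.

The zero function is a subsolution, so $v\ge0$. At an interior maximum, $h\le0$ and $W=\varepsilon$, so $v\le\lambda(v)\le\varepsilon^{-1}+\sup\Phi$.

The function $\tau(1+\mu(|x|-R))$ is also a subsolution. Indeed, for this function $h\ge0$, while the right side of the equation is at most
$$\tau\Bigl(\Lambda+1-\frac1{2\mu}+2\mu\Bigr)<0.$$
It is nonpositive on $\Sigma$ and equals $\tau$ on $\partial B_R$.

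In a fixed thin collar of each boundary component, the boundary value plus $K$ times the distance to that component is a supersolution for large $K$. This is because its $h$ stays bounded while $W\ge K$. For large $K$ it exceeds $v$ on the inner edge of the collar. These barriers bound $|\nabla v|$ on $\partial D$.

Finally, at an interior maximum of $W$ we have $\nabla w=0$ and $D^2w\ge0$, so \eqref{boch} gives $Y\cdot\nabla h\le0$. By the equation, $\lambda'|\nabla v|^2\le\nabla\Phi\cdot\nabla v$ at that point. Since $\lambda'\ge1$, we get $|\nabla v|\le\sup|\nabla\Phi|$ there.
\end{proof}

\end{document}
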